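\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Perfect one-way filtering of moving atoms by an optical lattice pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct optical lattice pulses which diffract right-moving atoms with probability exactly zero, and which change the momentum of every left-moving atom in a chosen band by at least $N$ lattice units with probability exactly one. The band may have any finite width. We prove that such a pulse exists if the band lies more than $N$ units from zero momentum, and that no pulse of finite energy exists if it lies closer. The potential is real and is obtained from a linear equation, with no weak-field, two-level or semiclassical approximation.
\end{abstract}

\maketitle

Sorting cold atoms by velocity is a basic operation of atom optics. An ideal sorting element would act on one class of moving atoms and be transparent to another. Pulsed optical lattices are natural candidates, since they are conservative and their depth and phase can be programmed in time.

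Jonckheere, Isherwood and Monteiro \cite{JIM} proposed such an element, based on the atom-optics kicked rotor \cite{Moore}. With unequally spaced kicks and a rocking linear potential, the chaotic diffusion rate oscillates with momentum, and takes different values $D_+$ and $D_-$ for suitable packets moving in opposite directions. They argued that dynamical localization raises the ratio of the two energy spreads from $D_+/D_-$ to about $(D_+/D_-)^2$, and found a ratio of roughly 9. The favoured packet is thus still heated, and the selection works only in windows of momentum. The asymmetric diffusion was later observed \cite{Jones}, was also produced with kicks of finite length \cite{Boundary}, and was followed into the localized regime \cite{Hainaut}.

Other velocity filters use modulated lattices \cite{Cheiney} or shaped Bragg pulses, which reduce sidelobes \cite{Leprince} and control parasitic orders \cite{Pfeiffer}. These schemes leave a residual scattering. Exact one-way behaviour is known for complex potentials, which require loss or gain \cite{Horsley,Hayran}. Exact selective pulses are known in magnetic resonance \cite{Rourke,Epstein}, but there each spin has two levels, whereas a lattice couples an infinite ladder of momenta.

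Here we show that a real lattice can be a perfect filter. All right-moving atoms keep their momentum, while all atoms in a band of negative momenta are scattered, so the ratio of energy spreads is infinite. We also determine how close the two classes can be. The price is that the kicks are replaced by a shaped pulse, containing higher spatial harmonics and rapidly decaying tails in time.

Our tool is the dressing method \cite{ZS} for the time-dependent Schr\"odinger equation \cite{Manakov,FA}. We borrow the use of triangular factorization and positivity from that theory, which Zhou \cite{Zhou} made rigorous for potentials decaying in space. A spatially periodic version for the heat equation with small data is given in \cite{KPFS}, which also reviews earlier formal work. Our energy bound follows the idea of the trace formulas used by Epstein for spin pulses \cite{Epstein} and by Denisov for multilevel evolutions \cite{Denisov}. We prove the periodic statements that we need, at arbitrary pulse strength. To our knowledge the perfect filter and its threshold are new.

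In the units of \cite{JIM} the Hamiltonian is $H=p^2/2+V(x,t)$, with $[x,p]=i\hbar$. We take $V$ real and $2\pi$-periodic in $x$. Setting $p=\hbar k$, $\tau=\hbar t/2$ and $u=2V/\hbar^2$ gives
\begin{equation}
i\psi_\tau=-\psi_{xx}+u(x,\tau)\psi .
\label{schr}
\end{equation}
We call $u$ a pulse if $\int\sup_x|u|\,d\tau<\infty$. Its energy is
\begin{equation}
E=\int\langle u^2\rangle\,d\tau ,
\end{equation}
where $\langle\cdot\rangle$ is the average over $x$. A pulse couples $k$ only to the sites of the ladder $k+\mathbb Z$. Put $\theta(k)=kx-k^2\tau$, and let $S(k,k')$ be the amplitude for the incoming wave $e^{i\theta(k)}$ to leave as $e^{i\theta(k')}$. Rows thus label incoming momenta. The Dyson series converges, $S$ is unitary on each ladder, and $S(k,k+n)$ is continuous in $k$.

Fix an integer $N\ge1$ and a stop band $J=[k_1,k_2]$, with $k_1<k_2<0$. A \emph{perfect filter} is a pulse with
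\begin{equation}
\begin{aligned}
|S(k,k)|&=1 &&\text{for all } k\ge0,\\
S(k,k+n)&=0 &&\text{for all } k\in J,\ |n|<N .
\end{aligned}
\label{perfect}
\end{equation}
For an atom of initial momentum $p_0$, the mean value of $(p-p_0)^2$ is then zero if $p_0\ge0$, and at least $N^2\hbar^2$ if $p_0/\hbar\in J$. Any right-moving packet keeps its momentum distribution. If the width $|J|$ is less than $N$, any packet in the stop band is removed from it completely.

\emph{Theorem 1. If $k_2<-N$, there is a smooth perfect filter of finite energy, which decays faster than any power of $|\tau|$. If $k_2>-N$, there is no perfect filter of finite energy.}

No adjustment of the kicks of \cite{JIM} can achieve (\ref{perfect}). The rocking term can be gauged away after each pair of kicks, and only shifts the phases of the lattice. In the interaction picture, the harmonic $u_ne^{inx}$ has matrix elements $u_n(\tau)e^{i(2nk+n^2)\tau}$. For finitely many sinusoidal kicks, or a pulse of finite length with finitely many harmonics, each $S(k,k+n)$ is therefore an entire function of $k$. If those with $n\ne0$ vanish on an interval, they vanish everywhere and no atom is diffracted.

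We deduce Theorem 1 from two general results. The first says which diffraction patterns we can produce. A matrix $W(k,k')$, $k'-k\in\mathbb Z$, is \emph{confined} to a bounded interval $I$ if each function $W(k,k+n)-\delta_{n0}$ is smooth in $k$, and vanishes unless $k$ and $k+n$ both lie in $I$. On each ladder it is a finite matrix bordered by the identity. Let $\Delta(\kappa)$ be the determinant of its block on the sites $\kappa,\kappa-1,\kappa-2,\dots$, and put $\lambda=-\ln|\Delta|$.

\emph{Theorem 2. Let $W$ be unitary and confined to $I$, with $\Delta(\kappa)\neq0$ for all $\kappa$. There is a smooth pulse, decaying with all its $x$-derivatives faster than any power of $|\tau|$, for which}
\begin{equation}
S(k,k')=W(k,k')\,e^{i\phi(k')},\quad
E=\frac4\pi\int\lambda(\kappa)\,d\kappa .
\label{synth}
\end{equation}
\emph{The phase $\phi$ is real, and for $k$ outside $I$}
\begin{equation}
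\phi(k)=-\frac1\pi\int\frac{\lambda(\kappa)\,d\kappa}{(k-\kappa)(k-\kappa-1)} .
\label{phase}
\end{equation}

Since $\phi$ depends only on the outgoing momentum, every incoming packet ends with exactly the momentum distribution given by $W$. Outside $I$ the pulse imprints the phase (\ref{phase}) and does nothing else. As $\lambda(\kappa)\ge0$ vanishes unless $\kappa,\kappa+1\in I$, we have $|\phi|\le E/4d^2$ at distance $d$ from $I$.

The second result limits what any pulse can do. For $1\le i,j\le r$ define the Gram matrix
\begin{equation}
\Gamma_r(\kappa)_{ij}=\sum_{n\ge1}S(\kappa+i,\kappa+n)\,\overline{S(\kappa+j,\kappa+n)} .
\end{equation}
Its $j$th diagonal entry is the probability that an atom starting at $\kappa+j$ ends above $\kappa$.

\emph{Theorem 3. For every pulse and every $r\ge1$,}
\begin{equation}
E\ \ge\ \frac2\pi\int\ln\frac1{\det\Gamma_r(\kappa)}\,d\kappa .
\label{bound}
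\end{equation}

We begin the analysis with Theorem 2. The function $\rho(k)=\Delta(k)/\Delta(k-1)$ is smooth, nonzero, and equal to 1 outside $I$. Multiplying column $k$ of $W$ by $|\rho(k)|/\rho(k)$ only redefines $\phi$ inside $I$, so we may assume that $\Delta$ and $\rho$ are positive. Gaussian elimination gives $W=LR^{-1}$, with $L$ lower triangular, $R$ upper triangular, and
\[
L(k,k)=1,\qquad R(k,k)=1/\rho(k).
\]
Their entries are ratios of minors, so both factors and their inverses are confined to $I$. Unitarity of $W$ gives
\begin{equation}
G:=L^\dagger L=R^\dagger R .
\label{G}
\end{equation}
By compactness, $G\ge\gamma$ on all ladders for some $\gamma>0$.

A matrix acts on functions of $k$ by $(Gf)(k)=\sum_nG(k,k+n)f(k+n)$. We write $\tilde G=e^{-i\theta}Ge^{i\theta}$, so that
\begin{equation}
\tilde G(k,k+n)=G(k,k+n)\,e^{inx-i(2nk+n^2)\tau},
\label{tilde}
\end{equation}
and likewise for other matrices. Let $P_\pm$ be the orthogonal projections of $L^2(dk)$ onto the Hardy spaces $\mathcal H_\pm$ of the upper and lower half-planes:
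\begin{equation}
P_\pm f(k)=\pm\frac1{2\pi i}\int\frac{f(k')\,dk'}{k'-k\mp i0}.
\label{cauchy}
\end{equation}
The pulse is defined by the linear problem
\begin{equation}
m=1+h,\quad h\in\mathcal H_-,\quad P_-(\tilde Gm-1)=0,
\label{RH}
\end{equation}
together with
\begin{equation}
w=(\tilde G-1)m,\qquad u=-\frac1\pi\,\partial_x\!\int w\,dk .
\label{u}
\end{equation}
Since $P_-\tilde GP_-\ge\gamma$ on $\mathcal H_-$, Eq.~(\ref{RH}) has exactly one solution, however far $W$ is from the identity. The solution is smooth in $(x,\tau)$ with values in $L^2(dk)$, uniformly bounded in that norm, and periodic in $x$. The function $w$ is supported in $I$, and (\ref{RH}) reads $h=-P_-w$. Hence
\[
\int w\,dk=\int\bar m\,(\tilde G-1)m\,dk+\|h\|^2
\]
is real. So $u$ is real, smooth and periodic, with $\langle u\rangle=0$.

We check that $\psi=e^{i\theta}m$ solves (\ref{schr}). The operator
\[
\mathcal D=e^{-i\theta}(i\partial_\tau+\partial_x^2)e^{i\theta}
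=i\partial_\tau+\partial_x^2+2ik\partial_x
\]
commutes with $\tilde G$, because $G$ does not depend on $x$ or $\tau$. From (\ref{cauchy}), $kP_-w=P_-(kw)+(2\pi i)^{-1}\int w\,dk$. Applying $\mathcal D$ to $m=1-P_-w$ therefore gives $\mathcal Dm=u-P_-\mathcal Dw$. The residual $g=(\mathcal D-u)m$ then satisfies
\[
g=-P_-(\mathcal D-u)w=-P_-(\tilde G-1)g .
\]
Thus $g\in\mathcal H_-$ and $P_-\tilde Gg=0$, which forces $g=0$.

Next we find $m$ before and after the pulse. Call a function negligible if its $L^2(dk)$ norm, and the norms of its $x$-derivatives, decay faster than any power of $|\tau|$, uniformly in $x$. Let $f$ be smooth and compactly supported. By the decay of its Fourier transform, $P_+(fe^{-2ink\tau})$ is negligible when $n\tau\to+\infty$, and $P_-(fe^{-2ink\tau})$ is negligible when $n\tau\to-\infty$.

Put $\ell=\ln\rho$ and $\omega=\exp[(P_--P_+)\ell]$. The function $\omega$ is smooth, and $|\omega|=1$ because $P_-\ell=\overline{P_+\ell}$. Consider
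\begin{equation}
m^{\rm in}=\tilde L^{-1}1,\qquad m^{\rm out}=\tilde R^{-1}\omega .
\end{equation}
By (\ref{G}) and triangularity,
\begin{align*}
m^{\rm in}&=1+\Sigma_<, &
\tilde Gm^{\rm in}&=\tilde L^\dagger1=1+\Sigma_>,\\
m^{\rm out}&=e^{2P_-\ell}+\Sigma_>, &
\tilde Gm^{\rm out}&=\tilde R^\dagger\omega=e^{-2P_+\ell}+\Sigma_< .
\end{align*}
Each $\Sigma_>$ or $\Sigma_<$ denotes a finite sum of terms
\begin{equation}
f_n(k)\,e^{inx-i(2nk+n^2)\tau}
\label{terms}
\end{equation}
with $n>0$ or $n<0$ respectively, and with $f_n$ smooth and supported in $I$. Also $e^{\mp2P_\pm\ell}-1\in\mathcal H_\pm$, since $P_\pm\ell$ is a bounded element of $\mathcal H_\pm$.

It follows that $P_+(m^{\rm in}-1)$ and $P_-(\tilde Gm^{\rm in}-1)$ are negligible as $\tau\to-\infty$. So $h=P_-(m^{\rm in}-1)$ solves (\ref{RH}) up to a negligible term. The inverse of $P_-\tilde GP_-$ and its $x$-derivatives are bounded uniformly in $(x,\tau)$, so $m-m^{\rm in}$ is negligible. In the same way, $m-m^{\rm out}$ is negligible as $\tau\to+\infty$.

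In either limit, $w$ is therefore a finite sum of terms (\ref{terms}), now allowing $n=0$, plus a negligible function supported in $I$. In (\ref{u}) the derivative removes the term $n=0$, and the other terms have rapidly decaying integrals. This proves the stated decay of $u$.

To read off $S$, form $\Psi=L\psi=e^{i\theta}\tilde Lm$. For almost every $k$ this solves (\ref{schr}) on the ladder of $k$. Up to errors that vanish in $L^2(dk\,dx)$, with $x$ running over one period,
\[
\Psi\simeq
\begin{cases}
e^{i\theta(k)}, & \tau\to-\infty,\\[2pt]
\sum_{k'}W(k,k')\,\omega(k')\,e^{i\theta(k')}, & \tau\to+\infty,
\end{cases}
\]
where we used $LR^{-1}=W$. Hence $S(k,k')=W(k,k')\omega(k')$ for almost every $k$, and for every $k$ by continuity. Inserting $\ell(k)=\lambda(k-1)-\lambda(k)$ into $\omega=e^{i\phi}$ gives (\ref{phase}).

For the energy, take $k$ large and positive. By (\ref{cauchy}), $m=1-P_-w$ is then uniformly close to 1, so $Y=\ln m$ is periodic in $x$. It obeys
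\[
iY_\tau+Y_{xx}+Y_x^2+2ikY_x=u ,
\]
and goes from $0$ at $\tau=-\infty$ to $i\phi(k)$ at $\tau=+\infty$. Averaging over $x$ and integrating over $\tau$ gives $\phi(k)=\int\langle Y_x^2\rangle\,d\tau$. Now
\[
km_x=\frac1{2\pi i}\int\frac{k}{k'-k}\,w_x(k')\,dk'\ \longrightarrow\ \frac u{2i}
\]
as $k\to\infty$. The argument used for the decay of $u$ bounds $|km_x|$ by $C(1+|\tau|)^{-2}$, uniformly for large $k$. By dominated convergence, $k^2\phi(k)\to-E/4$. Equation (\ref{phase}) gives the same limit as $-\pi^{-1}\int\lambda\,d\kappa$, which completes the proof of Theorem 2.

We turn to Theorem 3. We may assume $E<\infty$ and $\langle u\rangle=0$, since removing the mean changes $S$ by a common phase and does not increase $E$. Truncate the ladder to the $2M$ sites $\kappa+j$ with $-M<j\le M$. Let $D(\kappa)$ be the determinant of the truncated scattering matrix on the sites $j\le0$. This is the amplitude, in the interaction picture, for $M$ independent fermions to remain in the state $\Omega$ that fills those sites.

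Relative to $\Omega$, every other occupation state has kinetic energy $2\kappa\nu+\epsilon$. Here $\nu\ge1$ is its excess momentum, and $\epsilon$ is real and independent of $\kappa$. The many-particle potential $\mathcal U(\tau)$ is Hermitian and independent of $\kappa$. The vector $v=\mathcal U\Omega$ is orthogonal to $\Omega$. It has at most $n$ nonzero components with $\nu=n$, each of modulus $|u_n|$, so
\begin{equation}
\int(v,\nu^{-1}v)\,d\tau\le\sum_{n\ge1}\int|u_n|^2d\tau=\frac E2 .
\label{v}
\end{equation}
For ${\rm Im}\,\kappa\le0$ the evolution is a contraction. The Dyson series then shows that $D$ is analytic in the lower half-plane and continuous up to the real axis, with $|D|\le1$.

Set $\kappa=-iy$ with $y>0$. Write the state as $a\Omega+b$, with $b\perp\Omega$ and with $a=1$, $b=0$ at $\tau=-\infty$. Then $|a|\le1$, $D=a(+\infty)$, and
\[
ia_\tau=(v,b),\qquad
\tfrac12\partial_\tau\|b\|^2\le-2y\,(b,\nu b)+|(v,b)| .
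\]
Let $Z=\int|(v,b)|\,d\tau$, which is finite. The second relation gives $\int(b,\nu b)\,d\tau\le Z/2y$. By Cauchy--Schwarz and (\ref{v}), $Z^2\le EZ/4y$. Therefore
\[
|1-D(-iy)|\le Z\le E/4y .
\]
For $y>E/4$, the Poisson--Jensen inequality for bounded analytic functions now gives
\[
\frac1\pi\int\frac{y^2}{\kappa^2+y^2}\ln\frac1{|D(\kappa)|}\,d\kappa
\le-y\ln\Big(1-\frac E{4y}\Big).
\]
Letting $y\to\infty$, we obtain $\int\ln|D|^{-2}d\kappa\le\pi E/2$.

The two diagonal blocks of a unitary matrix have determinants of equal modulus. So $|D|^2=\det\Gamma_M$ for the truncated problem. Since $0\le\Gamma_M\le1$, this is at most the principal minor $\det\Gamma_r$ when $r\le M$. As $M\to\infty$, each row of the truncated scattering matrix converges in $\ell^2$ to that of $S$, by dominated convergence in the Dyson series. Fatou's lemma gives (\ref{bound}).

The impossibility part of Theorem 1 follows at once. Suppose that (\ref{perfect}) holds with $k_2>-N$, and take $k\in J$ with $k>-N$. By unitarity, no atom can be scattered into a site $k'\ge0$ from another site. Our atom must move by at least $N$, and $k+N>0$, so it moves down with certainty. Then $\Gamma_1(k-1)=0$ on an interval of $k$, and (\ref{bound}) gives $E=\infty$.

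For the existence part we need a matrix $W$ that has the zeros (\ref{perfect}) while $\Delta$ has none. Let $\alpha(k)$ be smooth and compactly supported, with $0\le\alpha\le\alpha_0<\pi/2$. Write $c_k=\cos\alpha(k)$, $s_k=\sin\alpha(k)$, $c=\cos\alpha_0$ and $s=\sin\alpha_0$. Let $O_k$ be the rotation
\begin{align*}
|k\rangle&\to c_k|k\rangle+s_k|k-N\rangle,\\
|k-N\rangle&\to c_k|k-N\rangle-s_k|k\rangle .
\end{align*}
On each ladder, let $W_0$ be the result of applying all the $O_k$ in order of increasing $k$. An atom at $k$ is first affected by $O_k$ and next by $O_{k+N}$, and no later rotation touches $k$ or $k-N$. Hence
\begin{equation}
\begin{gathered}
W_0(k,k-N)=s_k,\qquad W_0(k,k)=c_kc_{k+N},\\
|W_0(k,k+N)|\le c_k .
\end{gathered}
\label{chain}
\end{equation}

Consider the block of $W_0$ on the sites up to $\kappa$. The rotations with $k\le\kappa$ act within these sites, and those with $k>\kappa+N$ do not touch them. The remaining $N$ rotations act on disjoint pairs. The block is thus an orthogonal matrix times a diagonal matrix whose nontrivial entries are $c_{\kappa+1},\dots,c_{\kappa+N}$. Its singular values are at least $c$, and its determinant is
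\begin{equation}
\Delta_0(\kappa)=c_{\kappa+1}\cdots c_{\kappa+N}.
\label{Delta0}
\end{equation}
In the bulk the survival amplitude is $c^2$, which is much smaller than $c$. This leaves room to cancel it without making any block singular.

Choose $\eta>0$ with $k_2+N+2\eta<0$, and take $c=1/5$. Let $\alpha=\alpha_0$ on $[k_1-\eta,k_2+N+\eta]$, and let $\alpha$ vanish at distances greater than $\eta$ from this interval. Let $\chi$ be a smooth cutoff, $0\le\chi\le1$, equal to 1 on $J$ and supported in $[k_1-\eta,k_2+\eta]$. We set
\[
W=W_0e^X,\qquad X(k,k-N)=-X(k-N,k)=\xi(k),
\]
where $\xi$ is real and the other entries of $X$ vanish. On the support of $\chi$, Eq.~(\ref{chain}) gives
\[
W(k,k)=c^2-s\,\xi(k)+W_0(k,k+N)\,\xi(k+N)+r_k(\xi),
\]
with $r_k=[W_0(e^X-1-X)](k,k)$. We determine $\xi$ from
\begin{equation}
\xi(k)=\frac{\chi(k)}s\big[c^2+W_0(k,k+N)\,\xi(k+N)+r_k(\xi)\big].
\label{fix}
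\end{equation}
Any solution has $W(k,k)=0$ on $J$.

On the ball $\sup|\xi|\le2c^2$, the matrix $X$ is antisymmetric with $\|X\|\le4c^2$. So $|r_k|\le\|X\|^2/2\le8c^4$, and $r_k$ has Lipschitz constant at most $8c^2$. The right side of (\ref{fix}) is then bounded by
\[
(c^2+2c^3+8c^4)/s<2c^2 ,
\]
and has Lipschitz constant at most $(c+8c^2)/s<1$. On each ladder, (\ref{fix}) is therefore a contraction in finitely many unknowns. Its fixed point is smooth in $k$ by the implicit function theorem.

The resulting $W$ is unitary and confined to $[k_1-N-2\eta,\,k_2+N+2\eta]$, which contains only negative momenta. It connects only sites that differ by a multiple of $N$, and its diagonal vanishes on $J$. So it satisfies (\ref{perfect}). Finally $\|W-W_0\|\le4c^2<c$, so every block remains invertible and $\Delta$ has no zeros. Theorem 2 supplies the pulse, and Theorem 1 is proved.

The pulses of Theorem 2 are also optimal in energy. If $S$ equals $W$ up to phases of rows and columns, then $\det\Gamma_r=|\Delta|^2$ on $I$ for large $r$. The bound (\ref{bound}) becomes the value in (\ref{synth}), so no pulse produces the same pattern with less energy.

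When the stop band is too close to zero for a perfect filter, exact transparency is still available. For any $k_2<0$ and $0<\varepsilon<1$, use $W_0$ itself, with $\cos^2\alpha=\varepsilon$ on $J$ and $\alpha=0$ outside a small neighbourhood of $J$. Right-moving atoms are not diffracted, and every atom in $J$ moves down by $N$ with probability $1-\varepsilon$. By (\ref{synth}) and (\ref{Delta0}), the energy tends to
\begin{equation}
\frac{2N}\pi\,|J|\,\ln\frac1\varepsilon
\label{least}
\end{equation}
as the neighbourhood shrinks. Conversely, any pulse with this action on $J$ has $\Gamma_N(\kappa)_{jj}\le\varepsilon$ whenever $\kappa+j\in J$. Hadamard's inequality and (\ref{bound}) show that its energy is at least (\ref{least}). Demanding exact transparency therefore does not raise the infimum of the energy.

The left-moving atoms can also be given the chaotic dynamics of \cite{JIM}, since the condition $\Delta\ne0$ can always be met by a small perturbation. Let $W$ be any unitary matrix confined to $I$, and let $\chi$ now be a smooth cutoff equal to 1 on $I$ and supported in a slightly larger interval. Add $z\chi(k)$ to the diagonal of $W$, with $z$ complex and small. For each $\kappa$, the new determinant $\Delta_z(\kappa)$ is a nonzero polynomial in $z$. A root of multiplicity $\mu$ is a simple root of $\partial_z^{\mu-1}\Delta_z$. The roots thus lie on countably many smooth curves $z(\kappa)$, and almost every $z$ avoids them all. Gram--Schmidt orthonormalization of the columns, in increasing order, restores unitarity and multiplies $\Delta_z$ by a positive factor. The result is confined, lies within $O(|z|)$ of $W$, and satisfies the hypothesis of Theorem 2.

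In particular, take any finite train of kicks and replace each kick potential $K\cos(x+\beta)$ by $\zeta(k)K\cos(x+\beta)\zeta(k)$, where $\zeta$ is a smooth cutoff to a bounded range of negative momenta. This is a kicked rotor between walls in momentum, and its scattering matrix is confined. A single pulse reproduces its final momentum distributions to any accuracy, while diffracting no right-moving atom.

A real pulse must be truncated. By Duhamel's formula, an error $\delta u$ changes $S$ by at most $\int\sup_x|\delta u|\,d\tau$ in norm, on every ladder. If we keep only the times $|\tau|\le T$ and the harmonics $|n|\le T$, both conditions in (\ref{perfect}) hold with errors smaller than any power of $1/T$, uniformly in momentum. The constants depend on $N$ and $J$, and we have not estimated them for a particular experiment. Our results concern the quantum motion of noninteracting atoms in one dimension, and leave open the borderline case $k_2=-N$.

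To conclude, the finite contrast of the chaotic filter is not a limit of conservative optical lattices. A real pulse, found by solving the linear problem (\ref{RH}), can leave every right-moving atom with its initial momentum while scattering every atom in an arbitrarily wide band of left-moving ones. Guaranteeing a momentum change of $N\hbar$ requires a gap of $N\hbar$ between the two classes, and any larger gap is enough.

\begin{thebibliography}{99}
\bibitem{JIM} T. Jonckheere, M. R. Isherwood and T. S. Monteiro, Phys. Rev. Lett. {\bf 91}, 253003 (2003).
\bibitem{Moore} F. L. Moore, J. C. Robinson, C. F. Bharucha, B. Sundaram and M. G. Raizen, Phys. Rev. Lett. {\bf 75}, 4598 (1995).
\bibitem{Jones} P. H. Jones, M. Goonasekera, D. R. Meacher, T. Jonckheere and T. S. Monteiro, Phys. Rev. Lett. {\bf 98}, 073002 (2007).
\bibitem{Boundary} P. H. Jones, M. Goonasekera, H. E. Saunders-Singer and D. R. Meacher, arXiv:quant-ph/0311120.
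\bibitem{Hainaut} C. Hainaut {\it et al.}, Phys. Rev. A {\bf 97}, 061601(R) (2018).
\bibitem{Cheiney} P. Cheiney {\it et al.}, arXiv:1206.3687.
\bibitem{Leprince} C. Leprince {\it et al.}, arXiv:2411.09284.
\bibitem{Pfeiffer} D. Pfeiffer, M. Dietrich, P. Schach, G. Birkl and E. Giese, arXiv:2408.14988.
\bibitem{Horsley} S. A. R. Horsley, M. Artoni and G. C. La Rocca, Nature Photonics {\bf 9}, 436 (2015).
\bibitem{Hayran} Z. Hayran, A. Chen and F. Monticone, arXiv:2012.15796.
\bibitem{Rourke} D. E. Rourke and P. G. Morris, Phys. Rev. A {\bf 46}, 3631 (1992).
\bibitem{Epstein} C. L. Epstein, J. Magn. Reson. {\bf 167}, 185 (2004); see also J. F. Magland, arXiv:0903.4363.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. {\bf 8}, 226 (1974).
\bibitem{Manakov} S. V. Manakov, Physica D {\bf 3}, 420 (1981).
\bibitem{FA} A. S. Fokas and M. J. Ablowitz, Stud. Appl. Math. {\bf 69}, 211 (1983).
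\bibitem{Zhou} X. Zhou, Commun. Math. Phys. {\bf 128}, 551 (1990).
\bibitem{KPFS} P. Kalamvokas, V. G. Papageorgiou, A. S. Fokas and L.-Y. Sung, arXiv:2303.10745.
\bibitem{Denisov} S. A. Denisov, Discrete Contin. Dyn. Syst. {\bf 30}, 77 (2011).
\end{thebibliography}

\end{document}
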